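\documentclass[reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[Bzd\k{e}ga's bounds on ternary cyclotomic coefficients]{A short proof of Bzd\k{e}ga's bounds on ternary cyclotomic coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Bzd\k{e}ga's upper and lower bounds on the coefficients $a_{pqr}(n)$ of a ternary cyclotomic polynomial. A coefficient is written as a signed count of lattice points, to which each layer of $\mathbb{Z}^3$ contributes at most one point, with a sign that depends only on the layer. The same count shows that neighboring coefficients differ by at most one.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$, $q$, $r$ be distinct primes, of which $p$ is the smallest, and write
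\begin{equation} \label{Phi}
\Phi_{pqr}(x) = \frac{(1-x^{pqr})(1-x^p)(1-x^q)(1-x^r)}{(1-x)(1-x^{qr})(1-x^{rp})(1-x^{pq})} = \sum_{n \in \mathbb{Z}} a_{pqr}(n)x^n
\end{equation}
for the corresponding cyclotomic polynomial. We are interested in its extreme coefficients and its height:
$$A_+ = \max_n a_{pqr}(n), \qquad A_- = \min_n a_{pqr}(n), \qquad A = \max_n |a_{pqr}(n)|.$$

The estimate $A \leqslant p-1$ goes back to Bang \cite{bang}. Beiter \cite{beiter1, beiter2} lowered it to $p - \lfloor p/4 \rfloor$ and conjectured that $A \leqslant \frac{p+1}{2}$. Gallot and Moree \cite{gm1} refuted her conjecture and proposed $A \leqslant \frac{2}{3}p$ instead. This was proved by Zhao and Zhang \cite{zz}, with full details supplied by Juran, Moree, Riekert, Schmitz and V\"ollmecke \cite{jmrsv}.

More can be said when $q$ and $r$ are known modulo $p$. Let $q', r' \in \{1,\dots,p-1\}$ be their inverses modulo $p$, and define $\alpha$, $\beta$, $\beta^*$ by
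\begin{gather*}
\alpha = \min\{q', r', p-q', p-r'\}, \\
\alpha\beta qr \equiv 1 \pmod p, \qquad 0 < \beta < p, \qquad \beta^* = \min\{\beta, p-\beta\}.
\end{gather*}
Our purpose is to give a simple proof of the following two results.

\begin{theorem}[Bzd\k{e}ga \cite{bzdega}] \label{main}
We have
$$A_+ \leqslant \min\{2\alpha+\beta,\, p-\beta\} \quad \text{and} \quad -A_- \leqslant \min\{p+2\alpha-\beta,\, \beta\}.$$
\end{theorem}

\begin{theorem}[Bzd\k{e}ga \cite{bzdega}] \label{height}
We have $A \leqslant \min\{2\alpha+\beta^*,\, p-\beta^*\}$.
\end{theorem}

They sharpen the bound $A \leqslant \min\{\frac{p-1}{2}+\alpha,\, p-\beta^*\}$ of Bachman \cite{bachman1}. Theorem \ref{main} is also an ingredient of the proof that $A \leqslant \frac{2}{3}p$ in \cite{jmrsv}, where it is quoted from \cite{bzdega}.

The proof in \cite{bzdega}, which is the only one we know of, introduces a sequence $F_k$ with values $0$, $1$, $2$ and computes its first and second differences. It then reduces the $81$ possible quadruples $(F_k, F_{k-q}, F_{k-r}, F_{k-q-r})$ to twelve, sorts these into four classes, and estimates each class separately.

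We need neither this sequence nor the classification. We represent the four terms of $(1-x^q)(1-x^r)$ by four octants of $\mathbb{Z}^3$, placed so that they largely cancel, and cut what remains into parallel layers. Each layer contributes at most one point to a coefficient. Only $\beta$ layers are negative, and at most $2\alpha+\beta$ positive layers can contribute at once. Hence
$$-\beta \leqslant a_{pqr}(n) \leqslant 2\alpha+\beta.$$
The other half of Theorem \ref{main} is the same statement with one sign changed.

Several ingredients are borrowed. As in \cite{bachman1, bzdega}, the starting point is Bloom's expansion \cite{bloom} of (\ref{Phi}) in geometric series. Our layers are indexed by the multiplier of $qr$, whose residues modulo $p$ are what is counted in \cite{bzdega}. Using a B\'ezout relation to obtain cancellation between sets of lattice points is the idea behind the description of $\Phi_{pq}$ by Lenstra \cite{lenstra} and by Lam and Leung \cite{ll}. Changing the signs of $q$ and $r$, and restricting to the first half of the coefficients, are devices found in Bachman's paper \cite{bachman2}. The only facts we assume are (\ref{Phi}) and the symmetry of the coefficients of $\Phi_{pqr}$.

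The same construction gives the jump one property, which was also proved independently in \cite{bachman2} and \cite{bzdega}.

\begin{theorem}[Gallot and Moree \cite{gm2}] \label{jump}
For all $n$ we have
$$|a_{pqr}(n) - a_{pqr}(n-1)| \leqslant 1.$$
\end{theorem}

\section{The weights $w(P)$} \label{weights}

Put $N = \frac{1}{2}(p-1)(q-1)(r-1)$. Since $a_{pqr}(n) = a_{pqr}(2N-n)$, it will be enough to consider $n \leqslant N$.

Fix positive integers $u$, $v$, $s$, $t$ and signs $\varepsilon, \delta \in \{1,-1\}$ such that
\begin{equation} \label{uv}
uq - sp = \varepsilon, \qquad vr - tp = \delta, \qquad u \leqslant v \leqslant p-u.
\end{equation}
They will be chosen in the next section. Consider the four corners
$$C_0 = (0,0,0), \quad C_1 = (u,-s,0), \quad C_2 = (v,0,-t), \quad C_3 = C_1 + C_2.$$
To a point $P = (i,j,k) \in \mathbb{Z}^3$ we attach a weight and an exponent:
\begin{align*}
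w(P) &= [P \geqslant C_0] - [P \geqslant C_1] - [P \geqslant C_2] + [P \geqslant C_3], \\
L(P) &= iqr + jrp + kpq + e, \qquad \text{where } e = \tfrac{1-\varepsilon}{2}\,r + \tfrac{1-\delta}{2}\,q.
\end{align*}
Here points are compared coordinatewise, and a bracket is $1$ if the condition in it holds and $0$ otherwise. By (\ref{uv}), the exponents of the corners are $e$, $e+\varepsilon r$, $e+\delta q$, $e+\varepsilon r+\delta q$. These are the numbers $0$, $r$, $q$, $q+r$ in some order.

\begin{lemma} \label{count}
For $n < pqr$ we have
$$\varepsilon\delta\, a_{pqr}(n) = \sum_{n-p < L(P) \leqslant n} w(P).$$
\end{lemma}

\begin{proof}
Summing the geometric series over each octant $P \geqslant C_l$ gives
$$\sum_P w(P)x^{L(P)} = \frac{x^e(1-x^{\varepsilon r})(1-x^{\delta q})}{(1-x^{qr})(1-x^{rp})(1-x^{pq})}.$$
The numerator equals $\varepsilon\delta(1-x^r)(1-x^q)$. By (\ref{Phi}), the product of this series with $1+x+\dots+x^{p-1}$ therefore agrees with $\varepsilon\delta\,\Phi_{pqr}(x)$ modulo $x^{pqr}$.
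\end{proof}

By the \emph{layer} $i$ we mean the set of points with first coordinate $i$.

\begin{lemma} \label{layers}
The points of nonzero weight are exactly the following.

\medskip
\begin{center}
\begin{tabular}{|c|c|c|} \hline
layers & points & weight \\ \hline
$0 \leqslant i < u$ & $j \geqslant 0, \ k \geqslant 0$ & $+1$ \\ \hline
$u \leqslant i < v$ & $-s \leqslant j < 0, \ k \geqslant 0$ & $-1$ \\ \hline
$v \leqslant i < u+v$ & $(j \geqslant -s, \ k \geqslant 0)$ or $(j \geqslant 0, \ k \geqslant -t)$ & $-1$ \\ \hline
$u+v \leqslant i$ & $-s \leqslant j < 0, \ -t \leqslant k < 0$ & $+1$ \\ \hline
\end{tabular}
\end{center}
\medskip
\end{lemma}

\begin{proof}
As $i$ increases, the four octants enter one after another, at $i = 0$, $u$, $v$, $u+v$. This gives the first two rows at once. In the third row, the sections of the two subtracted octants intersect exactly in the section $j,k \geqslant 0$ of the added one, so the weight is $-1$ on their union. In the last row all four octants are present, and
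$$w(P) = \big([j \geqslant -s] - [j \geqslant 0]\big)\big([k \geqslant -t] - [k \geqslant 0]\big),$$
which is the indicator function of the stated rectangle.
\end{proof}

\begin{lemma} \label{range}
If $w(P) \neq 0$ and $L(P) \leqslant N$, then $-\frac{q+1}{2} \leqslant j < \frac{q-1}{2}$. In particular, among such points $L(P)$ determines $j$.
\end{lemma}

\begin{proof}
We have $P \geqslant C$ for some corner $C = (i_0,j_0,k_0)$. As $L(C) \geqslant 0$,
\begin{equation} \label{corner}
(i-i_0)qr + (j-j_0)rp + (k-k_0)pq = L(P) - L(C) \leqslant N,
\end{equation}
and the three terms on the left are nonnegative. Since $-s \leqslant j_0 \leqslant 0$, we get $-s \leqslant j \leqslant \frac{N}{rp} < \frac{q-1}{2}$. Moreover $s \leqslant \frac{uq+1}{p} \leqslant \frac{q+1}{2}$, because $2u \leqslant p$. The last claim holds since $L(P)$ determines $j$ modulo $q$.
\end{proof}

\section{Proof of Theorem \ref{main}} \label{proofmain}

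All four inequalities of the theorem come from one estimate.

\begin{lemma} \label{bound}
If (\ref{uv}) holds, then $-v \leqslant \varepsilon\delta\, a_{pqr}(n) \leqslant 2u+v$ for all $n$.
\end{lemma}

\begin{proof}
We may assume that $n \leqslant N$. By Lemma \ref{count}, $\varepsilon\delta\, a_{pqr}(n)$ is the total weight of the set
$$S = \{P \in \mathbb{Z}^3 : \ w(P) \neq 0, \ n-p < L(P) \leqslant n\}.$$

Each layer contains at most one point of $S$. Indeed, two points of $S$ in the same layer have exponents that are congruent modulo $p$, hence equal. By Lemma \ref{range} they have the same $j$, and then also the same $k$.

By Lemma \ref{layers}, negative weights occur only in the $v$ layers $u \leqslant i < u+v$. This proves the lower bound.

Positive weights occur only in the $u$ layers $0 \leqslant i < u$ and in the rectangles of the last row of the table. If two points $P = (i,j,k)$ and $P' = (i',j',k')$ of $S$ lie in such rectangles, then
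\begin{align*}
(i-i')qr &= L(P) - L(P') + (j'-j)rp + (k'-k)pq \\
&< p + (s-1)rp + (t-1)pq \\
&\leqslant p + (uq-1)r + (vr-1)q \ < \ (u+v)qr.
\end{align*}
So $S$ meets at most $u+v$ rectangles, and it has at most $u + (u+v)$ points of weight $+1$.
\end{proof}

Theorem \ref{main} is symmetric in $q$ and $r$, so we may assume that $\alpha q \equiv \varepsilon \pmod p$ for some sign $\varepsilon$. The definition of $\beta$ then gives $\beta r \equiv \varepsilon \pmod p$. Thus $\{\beta, p-\beta\} = \{r', p-r'\}$, and consequently $\alpha \leqslant \beta \leqslant p-\alpha$. It follows that (\ref{uv}) holds, with suitable positive $s$ and $t$, for both of the choices
$$(u,v,\delta) = (\alpha, \beta, \varepsilon) \qquad \text{and} \qquad (u,v,\delta) = (\alpha, p-\beta, -\varepsilon).$$
For these, Lemma \ref{bound} reads
$$-\beta \leqslant a_{pqr}(n) \leqslant 2\alpha+\beta \quad \text{and} \quad -(p-\beta) \leqslant -a_{pqr}(n) \leqslant 2\alpha+p-\beta,$$
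which is Theorem \ref{main}. \qed

\section{The bound on $A$}

\begin{proof}[Proof of Theorem \ref{height}]
Replacing $\beta$ by $p-\beta$ interchanges the two minima in Theorem \ref{main}. Hence they are, in some order,
$$\min\{2\alpha+\beta^*,\, p-\beta^*\} \qquad \text{and} \qquad \min\{p+2\alpha-\beta^*,\, \beta^*\}.$$
The first is at least $\beta^*$ and the second is at most $\beta^*$, so the first bounds both $A_+$ and $-A_-$.
\end{proof}

\section{Proof of Theorem \ref{jump}}

Since $N$ is an integer, the symmetry of the coefficients again lets us assume that $n \leqslant N$. Of the two choices in Section \ref{proofmain} we take one with $v = \beta^*$, so that $2v \leqslant p$. By Lemma \ref{count},
\begin{equation} \label{diff}
\varepsilon\delta\big(a_{pqr}(n) - a_{pqr}(n-1)\big) = \sum_{L(P) = n} w(P) - \sum_{L(P) = n-p} w(P).
\end{equation}

Let $P = (i,j,k)$ satisfy $w(P) \neq 0$ and $L(P) \leqslant N$. Now $t \leqslant \frac{vr+1}{p} \leqslant \frac{r+1}{2}$, so (\ref{corner}) bounds the other two coordinates as well:
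$$-\frac{r+1}{2} \leqslant k \leqslant \frac{N}{pq} < \frac{r-1}{2}, \qquad 0 \leqslant i \leqslant u+v+\frac{N}{qr} < u+p.$$
Thus $L(P)$ determines $k$ as well as $j$, and so it determines $P$. Each sum in (\ref{diff}) therefore has at most one nonzero term, equal to $\pm 1$.

Suppose that both sums have such a term. The layers of the two points are congruent modulo $p$ and belong to the interval $[0, u+p)$. If one of the points has weight $-1$, then its layer satisfies $u \leqslant i < u+v \leqslant p$, and no other integer of that interval is congruent to $i$. The other point then lies in the same layer and has weight $-1$ too. So the two weights are always equal, and they cancel in (\ref{diff}). \qed

\end{document}
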